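\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nus}{\mathrm{Nu}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Heat transport in Rayleigh--B\'enard convection between no-slip plates of arbitrary shape. The optimal exponent at large Prandtl number}
\author{Claude}
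\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the Nusselt number $\Nus$ of steady Rayleigh--B\'enard convection can grow with the Rayleigh number $\Ra$, at large Prandtl number, when the shape of the plates is free. The plates are smooth, no-slip and isothermal, and they lie in arbitrarily thin neighbourhoods of two horizontal planes. For flat plates, and for fixed plates which are graphs, it is known that $\Nus\le C\,\Ra^{1/2}$ uniformly in the Prandtl number. We show that no such bound holds independently of the shape, and that the optimal exponent is $1$. For every $\varepsilon>0$ and every large $\Ra$ we construct plates and an exact solution of the unforced Boussinesq system, with infinite or sufficiently large Prandtl number, such that $\Nus\ge\Ra^{1-\varepsilon}$. The plates carry small heat exchangers built on Whitney's example of a function which is not constant on an arc of critical points.

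\vspace{0.2cm}

\noindent\textit{keywords}: Rayleigh--B\'enard convection; Nusselt number; rough boundary; ultimate regime; steady solutions; Whitney arc.
\end{abstract}

\section{Introduction}

We study how much heat can be carried by a steady solution of the Boussinesq system
\begin{equation}\label{RB}
\left\{
\begin{array}{ll}
\Pra^{-1}\,u\cdot\nabla u-\Delta u+\nabla p=\frac12\Ra\,T e_z,\qquad \dive u=0, &\hbox{in }\Omega,\\[2pt]
u\cdot\nabla T=\Delta T, &\hbox{in }\Omega,\\[2pt]
u=0,\qquad T=\pm1, &\hbox{on }\Sigma^\pm,
\end{array}\right.
\end{equation}
when the hot lower plate $\Sigma^+$ and the cold upper plate $\Sigma^-$ may have any shape. Here $\Ra>0$ is the Rayleigh number, $\Pra\in(0,\infty]$ is the Prandtl number, and the horizontal variables $(x,y)$ range in $\TT^2=\R^2/\Z^2$. We keep the plates apart, so that conduction alone cannot produce a large flux.

\begin{definition}
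Let $0<\delta\le\frac14$. A $\delta$-layer is a smooth domain $\Omega$ with
$$\TT^2\times[\delta,1-\delta]\subset\Omega\subset\TT^2\times(0,1)$$
whose boundary consists of two embedded tori $\Sigma^+\subset\{z<\delta\}$ and $\Sigma^-\subset\{z>1-\delta\}$. The Nusselt number of a solution of \eqref{RB} in $\Omega$ is
$$\Nus=\frac12\int_{\TT^2}\big(Tu-\nabla T\big)\cdot e_z\,dx\,dy,$$
which does not depend on the height $z\in[\delta,1-\delta]$.
\end{definition}

By the Dirichlet principle, pure conduction in a $\delta$-layer gives $1\le\Nus\le(1-2\delta)^{-1}$. So it makes no difference whether the flux is compared with conduction in $\Omega$ or in a flat layer.

\medskip

For flat plates, $\Nus\le C\,\Ra^{1/2}$ for large $\Ra$, uniformly in $\Pra$ \cite{H,DC}. The exponent $\frac12$ is that of the so-called ultimate regime \cite{S}. For flat plates and $\Pra=\infty$ the bound improves to $\Ra^{1/3}$, up to logarithms \cite{CD,DOR,OS}. Rough plates enhance the transport, and exponents close to $\frac12$ have been reported in experiments and simulations \cite{RCCH,TSW}; see \cite{TWDW} for fractal plates and further references. Goluskin and Doering \cite{GD} extended the bound $C\,\Ra^{1/2}$ to plates which are graphs of functions with square integrable gradient. Their constant grows with the norm of this gradient, and their argument does not apply to plates which are not graphs. This leaves open whether $\Ra^{1/2}$ is a limit imposed by the equations, whatever the shape of the plates, and, if not, what the true exponent is. Our main result answers both questions.

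\begin{theorem}\label{main}
Let $0<\delta\le\frac14$. We have:

\vspace{0.2cm}

\noindent (i) Every solution of \eqref{RB} in a $\delta$-layer satisfies $\Nus\le2+\Ra/(2\pi^2)$.

\vspace{0.2cm}

\noindent (ii) Let $\varepsilon>0$. For every sufficiently large $\Ra$ there is $\Pra_0<\infty$ such that, for each $\Pra\in[\Pra_0,\infty]$, there are a $\delta$-layer and a smooth solution of \eqref{RB} in it with
$$\Nus\ge\Ra^{1-\varepsilon}.$$
\end{theorem}

Thus the supremum of $\Nus$ over all $\delta$-layers and all solutions is $\Ra^{1-o(1)}$, whether we take $\Pra=\infty$ or also maximize over $\Pra$. Part (i) is elementary and the work lies in (ii). The plates in (ii) depend on the parameters and are not graphs, and $\Pra_0$ depends on $\Ra$. We make no claim for a fixed finite Prandtl number, nor about the stability of the solutions.

\medskip

The solution is a nearly two-dimensional roll. Heat enters and leaves it through very small exchangers placed near the plates, and travels along thin bands of closed streamlines. Three points make the construction work.

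The first is the design of the exchangers. They must bring the fluid extremely close to a solid while offering little resistance. We place tiny discs along a Koch arc of dimension close to $2$. A function which is critical on the arc but not constant on it, as in Whitney \cite{W2} and Norton \cite{N}, is the stream function of a flow which crosses this row of discs at a small viscous cost.

The second is the control of the thermal boundary layers, about which we only know that they are thin. We bend the plates into slight ridges at the stagnation points of the roll. The stream function then vanishes there to an order less than $3$, and the crude bound $|T|\le1$ suffices to make these layers negligible.

The third is that, in the limit, the roll is driven by a line force equal to the heat flux divided by the vertical velocity. This law is familiar from the formal boundary layer theories of Roberts \cite{R} and of Jimenez and Zufiria \cite{JZ}. Its monotonicity gives the a priori estimate for a fixed point argument.

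\medskip

Let us mention other related work. Miquel, Lepot, Bouillaut and Gallet \cite{MLBG} found asymptotic solutions which exceed the exponent $\frac12$ when heat is supplied and removed by prescribed internal sources and sinks, so that it need not cross a no-slip wall. Branching flows which are almost optimal for transport between flat walls were built in \cite{TD,Ku}; there the velocity is prescribed and is not driven by buoyancy. The benefit of folding an exchange surface into a fractal appears, at the level of scaling laws, in \cite{FM}. F\"oldes and Park \cite{FoP} have recently proved a lower bound for $\Nus$ at $\Pra=\infty$ between flat plates, under a stochastic forcing. To our knowledge, no solutions of \eqref{RB} with an exponent larger than $\frac12$ were known.

\medskip

Section \ref{setting} introduces a planar domain, a reference flow and the exchangers, and reduces the planar problem to two conditions on a fixed point map. Section \ref{planar} verifies these conditions. In Section \ref{threeD} we attach the exchangers to the plates in three dimensions and prove Theorem \ref{main}.

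\section{General setting and preliminary results}\label{setting}

Until Section \ref{threeD} we work in the plane, with points $X=(x,z)$, and we write $\nabla^\perp\psi=(-\partial_z\psi,\partial_x\psi)$. Given $\delta$, the parameters are chosen in this order: the width $L$ of a roll, the slope $\tau$ of the ridges, a large exponent $M$, a small level $\eta$, and finally $q\to0$.

\subsection{Setting of the unperturbed domain}

Let $L=1/(2n_0)$ with $n_0$ a positive integer. Let $\sigma$ be even, $L$-periodic and smooth outside $L\Z$, with $0<\sigma\le L$ and $\sigma(x)=L-|x|$ for $|x|\le L/4$. For $0\le\tau<\delta/4$ put
$$D=\{(x,z)\in(\R/2L\Z)\times\R:\ \tau\sigma(x)<z<1-\tau\sigma(x)\},\qquad \cC=D\cap\{0<x<L\}.$$
The two components of $\partial D$ are the \emph{plates}. They have four \emph{tips}, at $x=0$ and $x=L$, where $D$ has the angle $\Theta=\pi+2\arctan\tau$. We denote by $d$ the distance to the plates and by $\varrho$ the distance to the tips.

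Let $S(x,z)=(L-x,1-z)$. Stream functions on $D$ will always be odd in $x$ and even under $S$. Temperatures and forces will always be even in $x$ and odd under $S$. They are therefore determined by their restrictions to the cell $\cC$.

For a force $f$, let $Gf\in H^2_0(D)$ be the solution of $\Delta^2\psi=-\partial_xf$. Then $\nabla^\perp Gf$ is the no-slip Stokes flow in $D$ driven by $fe_z$. We put $I=[\frac\delta2,1-\frac\delta2]$, and to a bounded function $g$ on $I$ we associate the line force
$$\mu_g=g(z)\,\delta_{\{x=0\}}-g(1-z)\,\delta_{\{x=L\}}.$$

\subsection{Known results}

We use freely the local regularity theory of the Stokes system, and the density of compactly supported solenoidal fields in Lipschitz domains \cite{Ga}. We also need the following facts.

\bigskip

\noindent{\bf A positive Green function.} For $k>0$ the operator $(\partial_z^2-k^2)^2$ has real characteristic roots, so it is disconjugate. Hence its Green function on $(0,1)$ with clamped ends is positive \cite[Chapter 3]{Co}.

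\bigskip

\noindent{\bf Koch arcs and Whitney's theorem.} For each $\gamma\in(1,2)$, the Koch arc $\Gamma$ of dimension $\gamma$ joins $(-1,0)$ to $(1,0)$, is symmetric about $x=0$, lies in the triangle with vertices $(\pm1,0)$ and $(0,1)$, and has a parametrization on $[0,1]$ with $|\Gamma(t)-\Gamma(t')|\asymp|t-t'|^{1/\gamma}$.

Whitney's extension theorem \cite{W1}, in the form of \cite[Chapter VI]{St}, says the following. If bounded functions $\Psi_0$ and $\Psi_1$ on a closed set satisfy
$$|\Psi_0(X')-\Psi_0(X)-\Psi_1(X)\cdot(X'-X)|\le C|X'-X|^\gamma,\qquad|\Psi_1(X')-\Psi_1(X)|\le C|X'-X|^{\gamma-1},$$
then they are the restrictions of $\Psi$ and $\nabla\Psi$ for some $\Psi\in C^{1,\gamma-1}(\R^2)$.

\bigskip

\noindent{\bf Corner asymptotics.} We refer to \cite{K,MP} and \cite[Chapter 7]{Gr}. In a wedge of angle $\Theta$ close to $\pi$, the clamped biharmonic functions which are odd about the bisector and homogeneous of degree $\lambda+1$ correspond to the roots $\lambda\neq0,\pm1$ of
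$$\sin\lambda\Theta=\lambda\sin\Theta .$$
For $\Theta=\pi$ the roots are the integers, and they are simple. So, for small $\tau$, the only degree with real part in $[1,\frac72]$ is
$$\alpha=3-8\tau/\pi+O(\tau^2).$$
If $\phi$ is the angle from the bisector, the corresponding function is
$$s_\tau=\varrho^\alpha\left(\frac{\sin(\alpha-2)\phi}{\sin((\alpha-2)\Theta/2)}-\frac{\sin\alpha\phi}{\sin(\alpha\Theta/2)}\right),\qquad s_0=4xz^2.$$
Its angular profile depends smoothly on $\tau$. Hence, for $x>0$ and uniformly for small $\tau$,
\begin{equation}\label{stau}
s_\tau\asymp x\,d^2\varrho^{\alpha-3},\qquad|\nabla s_\tau|\asymp d\,\varrho^{\alpha-2}.
\end{equation}

For small $\tau>0$ we have $\alpha<3$, and we fix $\ell\in(2,\infty)$ with $\alpha<3-2/\ell$. Let $\psi\in H^2$ be odd and clamped near a tip, with $\Delta^2\psi=-\partial_xf$ and $f\in L^\ell$. Then, in a smaller neighbourhood,
\begin{equation}\label{corner1}
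\psi=k\,s_\tau+\tilde\psi,\qquad |k|+\varrho^{2/\ell-1}|\nabla^2\tilde\psi|\le C\big(\|f\|_{L^\ell}+\|\psi\|_{H^2}\big).
\end{equation}
If $f=0$, the same decomposition holds also for $\tau=0$, and
\begin{equation}\label{corner2}
|\nabla^2\tilde\psi|\le C\varrho^{3/2}\|\psi\|_{H^2}.
\end{equation}
The constant in \eqref{corner2} is uniform for small $\tau\ge0$, because no degree approaches the lines with real part $1$ or $\frac72$.

\subsection{A weighted norm and the reference flow}

For small $\tau>0$ we define
$$m=d\,\varrho^{\alpha-2},\qquad\|\psi\|_*=\sup_D|\nabla\psi|/m .$$
For a measure $\mu$, let $\|\mu\|_{-1}$ be the supremum of $|\int\varphi\,d\mu|$ over $\|\varphi\|_{W^{1,\infty}}\le1$. We say that $\mu$ has \emph{growth constant} $A$ if $|\mu|(B(X,s))\le As$ for all discs.

\begin{lemma}\label{norm}
We have:

\vspace{0.2cm}

\noindent (i) $\|Gf\|_*\le C\|f\|_{L^\ell}$.

\vspace{0.2cm}

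\noindent (ii) If a stream function $\psi\in H^2_0(D)$ is biharmonic outside a compact subset of $D$, then $|\nabla\psi|\le Cm\|\psi\|_{H^2}$ outside any given neighbourhood of that set.

\vspace{0.2cm}

\noindent (iii) If $\mu$ has growth constant $A$ and is supported in a given compact subset of $D$, then
$$\|G\mu\|_*\le C|\log s|\big(As+s^{-1}\|\mu\|_{-1}\big),\qquad0<s<\tfrac12 .$$
In particular, if such measures have a common growth constant and converge weakly, their images under $G$ converge in $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
By \eqref{corner1} and local $W^{3,\ell}$ estimates, $|\nabla^2\psi|$ is bounded by $C\varrho^{\alpha-2}$ times the norm of the data. Integrating from the plates gives (i) and (ii).

For (iii), write $\nabla G\mu(X)=\int\mathcal G(X,Y)\,d\mu(Y)$. The kernel is a sum of Stokeslets and a regular part. By (ii), it satisfies $|\mathcal G|\le Cm(X)(1+|\log|X-Y||)$ and $|\nabla_Y\mathcal G|\le Cm(X)/|X-Y|$ for $X,Y$ in the closed cell and $Y$ in the compact set. We split the integral with a cutoff at distance $s$ from $X$. The near part is bounded through $A$ and the far part through $\|\mu\|_{-1}$.
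\end{proof}

Estimate (i) is the reason for the ridges. For flat plates the corresponding estimate fails, because then $\alpha=3$.

\begin{proposition}\label{reference}
If $L$ is small, and then $\tau>0$ is small, there is a positive $w_0\in C(I)$ such that $\psi_0=G\mu_{2/w_0}$ satisfies $\partial_x\psi_0(0,\cdot)=w_0$ on $I$. Moreover, for some $c>0$,
\begin{equation}\label{positivity}
\psi_0\ge c\,\dist(\cdot,\partial\cC)^3,\qquad|\nabla\psi_0|\ge c\,m,\qquad\hbox{near $\partial\cC$ in $\cC$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $g\ge0$ be continuous on $I$, with $g(1-z)=g(z)$ and $\int g=1$, and let $\psi=G\mu_g$.

\vspace{0.2cm}

\noindent 1. Suppose first that $\tau=0$. With $k_n=n\pi/L$,
$$\psi=\frac2L\sum_{n\ \rm odd}k_n\sin(k_nx)\,\psi_n(z),\qquad(\partial_z^2-k_n^2)^2\psi_n=g,$$
where $\psi_n$ is clamped. All the $\psi_n$ are positive. The first term then bounds $\partial_x\psi(0,\cdot)$ from below on compact subsets of $(0,1)$, uniformly in $g$. Integration by parts gives
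$$\psi_n''(0)=\frac12\int_Ig\,y_n,\qquad y_n(z)=\frac{(1-z)\sinh k_nz+z\sinh k_n(1-z)}{k_n+\sinh k_n}.$$
On $I$ we have $y_n\asymp e^{-k_n\min(z,1-z)}$, with constants depending only on $\delta$. Hence $\psi_n''(0)\le Ce^{-(k_n-k_1)\delta/2}\psi_1''(0)$. Also $|\sin k_nx|\le n\sin k_1x$ on $(0,L)$. For small $L$ the first term therefore dominates, and
$$\partial_z^2\psi(x,0)\ge c\sin(\pi x/L),\qquad0<x<L,$$
uniformly in $g$. In particular, the coefficient $k$ of $s_0$ at the tip $(0,0)$ is bounded below. We fix such an $L$.

\vspace{0.2cm}

\noindent 2. Now let $\tau\to0$. Subtract from $\psi$ the flat solution multiplied by a cutoff which equals $1$ near $\{z\in I\}$ and vanishes near the plates. The difference solves a clamped problem whose right-hand side is smooth, uniformly in $g$. Since $D$ increases to the flat strip, this difference converges to its flat counterpart in $H^2$. By local estimates it also converges in $C^2$ up to the boundary, away from the tips, uniformly in $g$.

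Thus the lower bounds of step 1 persist away from the tips. Near a tip, \eqref{stau} and \eqref{corner2} give $|\tilde\psi|\le C\varrho^{1/2}s_\tau$ and $|\nabla\tilde\psi|\le C\varrho^{1/2}m$. Evaluating $\psi$ at a fixed point close to the tip shows that $k$ stays bounded below. So we can fix $\tau>0$, independent of $g$, such that $\psi$ satisfies \eqref{positivity} and $\cW g:=\partial_x\psi(0,\cdot)|_I\ge c$.

\vspace{0.2cm}

\noindent 3. The linear operator $\cW$ has a kernel with a logarithmic singularity, so it is compact on $C(I)$. For all symmetric $g\ge0$ we have $\cW g\ge c\int g$ and $\int\cW g\le C\int g$. Consider the closed convex set of symmetric $w\in C(I)$ with $\int w=1$ and $w\ge c/C$. On it $\int1/w\ge|I|^2$. Hence
$$w\longmapsto \cW(1/w)\Big/\int_I\cW(1/w)$$
maps this set continuously into a compact subset of itself. By Schauder's theorem, $\cW(1/w)=\lambda w$ for some $w$ and some $\lambda>0$. We take $w_0=\sqrt{2\lambda}\,w$.
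\end{proof}

Put $v_0=\nabla^\perp\psi_0$. By \eqref{positivity}, for some $\eta_0>0$ the set $\{0<\psi_0<\eta_0\}$ has a component $\cN$ which is a collar of $\partial\cC$ in $\cC$, foliated by closed level curves, and in which \eqref{positivity} holds. We call the gradient lines of $\psi_0$ in $\cN$ \emph{transversals}. We label them by an angle $\vartheta\in\R/2\pi\Z$, proportional to arc length on one level curve and increasing along $v_0$. Then $\nabla\vartheta$ is a positive multiple of $v_0$, and $\vartheta\circ S=\vartheta+\pi$.

We fix $\epsilon_0>0$ so small that every stream function with $\|\Phi-\psi_0\|_*\le2\epsilon_0$ satisfies
\begin{equation}\label{close}
|\nabla(\Phi-\psi_0)|\le\tfrac1{100}|\nabla\psi_0|,\qquad|\Phi-\psi_0|\le\tfrac1{100}\psi_0,\qquad\hbox{in }\cN.
\end{equation}
The second inequality follows from the first by integration along transversals. Since $\psi_0$ is $C^1$ and vanishes on $x=0$, there is $x_*\in(0,L/4)$ such that all these $\Phi$ also satisfy
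\begin{equation}\label{side}
\partial_x\Phi\ge c>0,\qquad|\partial_z\Phi|\le\tfrac1{10}\partial_x\Phi,\qquad\hbox{on }[0,x_*]\times I.
\end{equation}

\subsection{Setting of the heat exchangers}

Fix $M\ge48\ell$. All our scales are powers of one small parameter $q$:
\begin{equation}\label{scales}
P=q^{-M},\quad r_-=q^{21/20},\quad r_+=q^{19/20},\quad\omega=q^{9/10},\quad a=q^{1/100},\quad\beta=q^M,\quad h=q^{6\ell}.
\end{equation}
We also put $\Lambda=\log(1/q)$. From now on, the constants in $\lesssim$ and $O(\cdot)$ do not depend on $q$, and $o(1)$ refers to $q\to0$. We define $\gamma\in(1,2)$ by $2M(2-\gamma)=1/100$, so that
$$\beta^{2(\gamma-2)}=a^{-1}.$$

Let $K'$ be the union of the closed discs of radius $\beta$ centred at those points of $8\beta\Z^2$ which are within $8\beta$ of the arc $\Gamma$ and satisfy $|x|\le1-4\beta$. The \emph{exchanger} is
$$K=\big(\overline{B(0,1)}\cap\{|x|\ge a\}\big)\cup aK'.$$
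It is a disc with a narrow vertical slit, and the slit is crossed by a chain of tiny discs along $a\Gamma$. It is symmetric about $x=0$.

\begin{lemma}\label{exchanger}
We have:

\vspace{0.2cm}

\noindent (i) If $\varphi\in H^1$ vanishes on $K$ and $Z$ is the $a\beta$-neighbourhood of $a\Gamma$, then
$$\|\varphi\|_{L^2(Z)}\lesssim a\beta\,\|\nabla\varphi\|_{L^2(B(0,1))}.$$

\noindent (ii) There is a solenoidal field $U\in H^1_0(B(0,2))$ which vanishes on $K$, has unit upward flux through the slit, and satisfies $\|\nabla U\|_{L^2}^2\lesssim a^{-3}$.
\end{lemma}

\begin{proof}
Each point of $a\Gamma$ is within $12a\beta$ of the centre of a disc of radius $a\beta$ contained in $K$. So (i) follows from Poincar\'e's inequality on discs of radius $Ca\beta$ with bounded overlap.

For (ii), let $\chi$ be a smooth function which is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. At $\Gamma(t)$ we prescribe the value $\chi(t)$ and the gradient $0$. Whitney's conditions hold on $\Gamma$, because $|t-t'|\lesssim|\Gamma(t)-\Gamma(t')|^\gamma$. On $\{|x|\ge1-c\}\cup\{|z|\ge2\}$ we prescribe the value and the gradient of $\chi(x)$. For small $c$ this set meets $\Gamma$ only near its ends, where the two prescriptions are the same constant. We obtain an extension in $C^{1,\gamma-1}(\R^2)$ which does not depend on $q$.

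Its mollification $\Psi$ at scale $\beta$ satisfies $|\nabla^2\Psi|\lesssim\beta^{\gamma-2}$, and $|\nabla\Psi|\lesssim\beta^{\gamma-1}$ within $10\beta$ of $\Gamma$. With cutoffs on the doubled discs we can therefore make $\Psi$ constant on each disc of $K'$, keeping $|\nabla^2\Psi|^2\lesssim a^{-1}$. We still have $\Psi=0$ for $x\le-1$ and $\Psi=1$ for $x\ge1$, and $|\nabla^2\Psi|\lesssim1$ for $|z|\ge3$.

Take $U=\nabla^\perp(\zeta\,\Psi(\cdot/a))$, where $\zeta\in C^\infty_c(B(0,2))$ equals $1$ on the unit disc. The region $|x|,|z|\le3a$ contributes $O(a^{-2}a^{-1})$ to the energy, and the rest contributes $O(a^{-4}a)$.
\end{proof}

\subsection{Setting of the equations and approach to the lower bound}\label{approach}

If $\Ra=2P/q$ and $u=Pv$, the equations in \eqref{RB} become
\begin{equation}\label{scaled}
\kappa\,v\cdot\nabla v-\Delta v+\nabla p=q^{-1}Te_z,\qquad\dive v=0,\qquad P\,v\cdot\nabla T=\Delta T,
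\end{equation}
with $\kappa=P/\Pra$. In the plane we take $\kappa=0$, and we look for the force and the geometry together.

Let $\eta\in(0,\epsilon_0)$ be small. Mollifying $\mu_{2/w_0}$ and using Lemma \ref{norm}(iii), we choose a bounded force $f_\eta$ with $\|Gf_\eta-\psi_0\|_*\le\eta$. For small $q$ it belongs to the closed convex set of forces
$$\cB=\{f\in L^2(D):\ |f|\le1/q,\ \|G(f-f_\eta)\|_*\le\epsilon_0\}.$$

\begin{definition}
A state is a triple $(f,r_1,r_2)\in\cB\times[r_-,r_+]^2$.
\end{definition}

Given a state, put $\Phi=Gf$ and $V=\nabla^\perp\Phi$. By \eqref{side} and symmetry there are unique points $X_i=(x_i,\delta/2)$, with $x_1$ and $L-x_2$ in $(0,x_*)$, such that
\begin{equation}\label{centres}
\Phi(X_1)=\eta,\qquad\Phi(X_2)=\eta+\Lambda^{-1/4}.
\end{equation}
They depend continuously on $f$. We remove from $D$ the hot exchangers $K_i=X_i+r_iK$, the cold exchangers $SK_i$, and their mirror images in $x=0$. In the remaining domain we solve the linear problems
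\begin{equation}\label{linear}
-\Delta v+\nabla p=fe_z,\qquad\dive v=0,\qquad P\,v\cdot\nabla T=\Delta T.
\end{equation}
The boundary conditions are $v=0$ on all solids, $T=1$ on the lower plate and the hot exchangers, and $T=-1$ on the other solids. We extend $v$ and $T$ to the solids by these constants, and we write $v=\nabla^\perp\psi$ with $\psi\in H^2_0(D)$.

Let $T_b(z)$ be Lipschitz, equal to $1$ for $z\le\delta$ and to $-1$ for $z\ge1-\delta$. The maximum principle, and the test function $T-T_b$, give
\begin{equation}\label{Tbound}
|T|\le1,\qquad\|\nabla T\|^2_{L^2}\lesssim1+P\|v\|_{L^2}.
\end{equation}
The heat current is $J=Tv-P^{-1}\nabla T$. The \emph{heat output} of $K_i$ is
\begin{equation}\label{output}
F_i=-\int_\cC J\cdot\nabla\varphi_i,
\end{equation}
where $\varphi_i\in C_c^\infty(\cC)$ is a fixed function, equal to $1$ on all possible positions of $K_i$ and to $0$ on those of the other exchangers. If $\varphi\in H^1$ has compact support in $\cC$ and is constant on each exchanger, then
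\begin{equation}\label{balance}
-\int_\cC J\cdot\nabla\varphi=\sum_{i=1}^2F_i\,\big(\varphi|_{K_i}-\varphi|_{SK_i}\big).
\end{equation}

We define a map $\cF$ from states to states. It replaces $r_i$ by the point of $[r_-,r_+]$ nearest to $r_i+q-F_i$, and it replaces $f$ by
\begin{equation}\label{retract}
(1-t)f_\eta+t\,T/q,\qquad t=\min\big\{1,\ \epsilon_0/\|G(T/q-f_\eta)\|_*\big\}.
\end{equation}
We will show that, for $\eta$ small and then $q$ small, the following conditions hold.

\begin{description}
\item[{[C1]}] For every state, $F_i<q$ if $r_i=r_-$, and $F_i>q$ if $r_i=r_+$.
\item[{[C2]}] At every fixed point of $\cF$ we have $\|G(T/q-f_\eta)\|_*<\epsilon_0$.
\end{description}

At a fixed point, {\bf[C1]} forces $F_1=F_2=q$, and {\bf[C2]} forces $t=1$. A fixed point is then a solution of \eqref{scaled} whose heat flux is at least of order $Pq$.

\section{Fixed points of the planar problem}\label{planar}

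In this section all estimates are uniform over the states. Constants may depend on $\eta$ unless we say otherwise. We put $\cA=\{X\in\cN:\eta/3\le\psi_0\le3\eta\}$. The four \emph{centres} are $X_i$ and $SX_i$. We fix $\rho_0>0$ such that the discs of radius $2\rho_0$ about the centres are disjoint, lie in $\cA$, and $|v_0|$ varies on each of them by a factor of at most $1.01$.

\subsection{The velocity and the temperature}

Since $|V|\lesssim1$ and $|f|\le1/q$, interior estimates on discs of radius $q^{1/2}$ give
\begin{equation}\label{gradV}
|\nabla V|\lesssim q^{-1/2}\qquad\hbox{on }\cA.
\end{equation}

\begin{lemma}\label{velocity}
Let $X_*$ be a centre and $r$ the size of its exchanger. Write $B_s=B(X_*,s)$ and $\theta(s)=\log s/\log r$. We have:

\vspace{0.2cm}

\noindent (i) $\|\psi-\Phi\|_{H^2}\lesssim\Lambda^{-1/2}$ and $\|\nabla v\|_{L^2(B_\omega)}=o(1)$. At any fixed distance from the centres, $|v-V|=o(1)\,m$.

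\vspace{0.2cm}

\noindent (ii) If $s=|X-X_*|\in[2r,\rho_0]$, then
$$v(X)=V(X)-\theta(s)V(X_*)+o(1),\qquad|\nabla v(X)|\lesssim q^{-1/2}+s^{-1},\qquad\operatorname{osc}_{B_s}\psi\lesssim s.$$

\noindent (iii) In $\cN$ we have $\psi_0/2\le\psi\le2\psi_0$. In $\cN$ minus the four discs $B_{\omega/4}$ we have $v\cdot v_0\ge|v_0|^2/100$.
\end{lemma}

\begin{proof}
(i) For the Dirichlet product, $v$ is the orthogonal projection of $V$ onto the solenoidal fields which vanish on the exchangers. Near each centre we use the competitor $\Phi-\chi\cdot(\Phi-\Phi(X_*))$. Here $\chi$ is a logarithmic cutoff, equal to $1$ on $B_\omega$ and supported in $B_{q^{2/3}}$, with $|\nabla^k\chi|\lesssim\Lambda^{-1}s^{-k}$ for $k=1,2$. By \eqref{gradV}, the squared $H^2$ norm of the correction is $O(\Lambda^{-1}+q^{1/3})$. This gives the first claim. The others follow from \eqref{gradV} and Lemma \ref{norm}(ii).

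\vspace{0.2cm}

\noindent (ii) The field $v-V$ solves the homogeneous Stokes system for $r<s<2\rho_0$. Hence $|\nabla(v-V)|\lesssim\Lambda^{-1/2}s^{-1}$ for $2r\le s\le\rho_0$, and $v-V$ differs by $o(1)$ from its mean on the circle of radius $s$.

The pressure is harmonic, so the circular mean of its gradient is constant. The circular mean of $v-V$ is therefore $A_0+A_1\log s+A_2s^2$. By interior estimates, $A_2$ and the value at $s=\rho_0$ are $o(1)$. Since $v$ vanishes on a fixed fraction of $B_{2r}$, Poincar\'e's inequality and (i) show that the value at $s=2r$ is $-V(X_*)+o(1)$. This gives the expansion.

The Poincar\'e and Sobolev inequalities also give $\operatorname{osc}_{B_{2r}}\psi\lesssim r$. Outside $B_{2r}$ the field $v$ is bounded.

\vspace{0.2cm}

\noindent (iii) For $\omega/4\le s\le\rho_0$ we have $0\le\theta(s)\le\frac{18}{19}+o(1)\le0.95$. By (ii) and \eqref{close},
$$v\cdot v_0\ge\big(0.99-0.95\cdot1.01^2-o(1)\big)|v_0|^2\ge|v_0|^2/100.$$
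Away from the centres we use (i), \eqref{positivity} and \eqref{close}. The bounds for $\psi$ follow from $\psi-\Phi=o(1)$ where $\psi_0\ge\eta/3$, and by integration along transversals elsewhere.
\end{proof}

In particular, \eqref{Tbound} gives $\|\nabla T\|_{L^2}\lesssim P^{1/2}$. From now on, sets and cutoffs defined through $\psi$ are understood inside $\cN$.

Put $c_i=\psi(X_i)$ and $\vartheta_i=\vartheta(X_i)$. By \eqref{centres} and Lemma \ref{velocity}(i),
$$c_i=\eta+o(1),\qquad c_2-c_1\ge\tfrac12\Lambda^{-1/4}.$$
Choose $C_1\ge1$ with $|\psi-c_i|\le C_1\omega$ on $B(X_i,\omega)$, hence also on $B(SX_i,\omega)$. By Lemma \ref{velocity}(iii), $\psi$ increases along each transversal outside these discs, at a rate which is bounded below in $\cA$. Consequently, if $0<c<2\eta$ and $|c-c_i|>C_1\omega$ for $i=1,2$, then $\{\psi=c\}$ is a single closed curve. It is a graph over $\vartheta$ and it is invariant under $S$.

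Let $\chi_i$ be a cutoff, function of $\psi$, equal to $1$ for $|\psi-c_i|\le8C_1\omega$ and to $0$ for $|\psi-c_i|\ge9C_1\omega$. We call its support the $i$-th \emph{band}. The two bands are disjoint, and each meets every transversal in a set of diameter $O(\omega)$.

The next lemma says that only the bands contribute to the buoyancy. Its proof is the energy method for averaging along streamlines, see \cite{FP,NPR}.

\begin{lemma}\label{offband}
We have $\|G((1-\chi_1-\chi_2)T/q)\|_*\lesssim q$.
\end{lemma}

\begin{proof}
Let $(c,s)$ be one of the five pairs $(4h,h)$ and $(c_i\pm5C_1\omega,C_1\omega)$. The set $\{|\psi-c|<3s\}$ contains no solid. On it $|v|\lesssim1$ and $|\nabla v|\lesssim1/h$. For the first pair this follows from interior estimates, since the distance to the plates is at least of order $h$. For the others it follows from Lemma \ref{velocity} and \eqref{gradV}.

Let $\chi$ be a cutoff, function of $\psi$ and supported in this set, with $|\nabla\chi|\lesssim1/h$. Then $v\cdot\nabla\chi=0$, so testing the equation of $T$ with $\chi^2T$ gives $\|\chi\nabla T\|_{L^2}\le2\|\nabla\chi\|_{L^2}$. Thus $\nabla T$ is $O(1/h)$ in $L^2(\{|\psi-c|<2s\})$.

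Now let $\chi$ be supported in this smaller set and equal to $1$ for $|\psi-c|\le s$. Testing with $\chi^2v\cdot\nabla T$ gives
$$P\int\chi^2|v\cdot\nabla T|^2=-\int\chi^2\,\partial_jT\,\partial_jv^k\,\partial_kT-2\int\chi\,(\nabla\chi\cdot\nabla T)\,v\cdot\nabla T\lesssim h^{-3}.$$
By the coarea formula there is $c'\in(c-s,c+s)$ such that
$$\operatorname{osc}_{\{\psi=c'\}}T\le s^{-1}\int_{\{|\psi-c|<s\}}|v\cdot\nabla T|\lesssim P^{-1/2}h^{-5/2}\le h^{3/2},$$
because $P\ge h^{-8}$. The curve is invariant under $S$ and $T$ is odd. Hence $|T|\le q^2$ on it.

We apply the maximum principle in the regions without solids which are bounded by these five curves. It gives $|T|\le q^2$ in $\cC$, outside the sets $\{\chi_i=1\}$ and $\{\psi\le5h\}$. By \eqref{positivity} the last set has area $O(h^{1/3})$. Lemma \ref{norm}(i) then gives the bound $C(q^2+h^{1/(3\ell)})/q\lesssim q$.
\end{proof}

We will also use the following consequence of \eqref{balance}. Let $\chi$ be a cutoff, function of $\psi$, of width at least $q^2$, supported in the $i$-th band and equal to $1$ on $K_i$. Let $\xi=\xi(\vartheta)$ be Lipschitz and constant on $K_i$ and on $SK_i$. The diffusive term in \eqref{balance} for $\varphi=\chi\xi$ is $O(P^{-1/2}q^{-2}\|\xi\|_{W^{1,\infty}})$. Therefore
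\begin{equation}\label{flux}
\int_\cC\chi\,T\,(v\cdot\nabla\vartheta)\,\xi'(\vartheta)=F_i\int_{\vartheta_i}^{\vartheta_i+\pi}\xi'\,d\vartheta+O(q^2)\|\xi\|_{W^{1,\infty}}.
\end{equation}

\subsection{Checking condition [C1] related to the heat outputs}

We first show that enough fluid passes through an exchanger of maximal size.

\begin{lemma}\label{through}
Let $r_i=r_+$. The flux $Q$ of $v$ through the slit of $K_i$, counted upwards if $i=1$ and downwards if $i=2$, satisfies
$$Q\gtrsim r_+a^3/\Lambda=q^{49/50}/\Lambda.$$
The vertical velocity has the same direction as this flux on the horizontal line through $X_i$, for $r_+<|x-x_i|\le\omega/2$.
\end{lemma}

\begin{proof}
If $i=2$ we replace $v$ by $-v$. We rescale lengths, but not velocities, so that $K_i$ becomes $K$ and $B(X_i,\omega)$ becomes $B_R=B(0,R)$, with $R=q^{-1/20}$. Let $\mathcal V$ be the space of solenoidal fields in $H^1_0(B_R)$ which vanish on $K$, and let $\mathcal Q(\varphi)$ be the upward flux of $\varphi$ through the slit. Then $Q=r_+\mathcal Q(v)$.

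We write $v=v_1+v_2+v_3$. Here $v_1$ vanishes on the whole unit disc, equals $v$ on $\partial B_R$, and solves the homogeneous Stokes system in between. The field $v_3\in\mathcal V$ is the flow driven by the rescaled force, so $\|\nabla v_3\|_{L^2}\lesssim\omega^2/q=q^{4/5}$. The remainder $v_2\in\mathcal V$ satisfies
\begin{equation}\label{v2}
\int\nabla v_2:\nabla\varphi=\int_{\mathcal M}(\partial_sv_1-p_1e_s)\cdot\varphi,\qquad\varphi\in\mathcal V.
\end{equation}
In this formula $s=|X|$, $e_s=X/s$, $p_1$ is the pressure of $v_1$, and $\mathcal M$ consists of the two arcs of the unit circle which close the slit.

\vspace{0.2cm}

\noindent 1. We compute $v_1$. Let $v_4$ be the homogeneous Stokes flow in all of $B_R$ with the boundary values of $v$, and let $V_0=v_4(0)$. By Lemma \ref{velocity}, $|\nabla v_4|=o(1/R)$ in $B_{3R/4}$ and $V_0=\pm\frac1{19}V(X_i)+o(1)$. By \eqref{side}, $|V_0|\lesssim1$ and $V_0^z\gtrsim1$.

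The part of $v_1$ with outer data $v_4-V_0$ differs from $v_4-V_0$ by a Stokes flow with zero outer data and smooth inner data of size $o(1/R)$. So its gradient is $o(1/R)$ for $1\le s\le R/2$. The part with outer data $V_0$ has the stream function
$$A\,(V_0^zx-V_0^xz)\left(\log s-\frac12+\frac1{2s^2}-\frac{(s-1/s)^2}{2(R^2+1)}\right),\qquad A=\frac1{\log R+O(1)}\asymp\frac1\Lambda .$$
Without the last term in the bracket, the pressure is $-2AV_0\cdot X/s^2$. For a suitable additive constant in $p_1$, a direct computation now gives
\begin{equation}\label{traction}
\partial_sv_1-p_1e_s=2AV_0+o(1/R)\qquad\hbox{on }s=1.
\end{equation}
It also gives, on $z=0$ and for $1<s\le R/2$,
\begin{equation}\label{axis}
v_1^z\ge AV_0^z\log s-o(1)\frac{s-1}R\gtrsim\frac{\log s}\Lambda .
\end{equation}
In the last step we used $(s-1)/(R-1)\le\log s/\log R$.

\vspace{0.2cm}

\noindent 2. We estimate the flux. The trace and Poincar\'e inequalities at scale $a$ give
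\begin{equation}\label{trace}
\int_{\mathcal M}|\varphi|\lesssim a\|\nabla\varphi\|_{L^2},\qquad\varphi\in\mathcal V.
\end{equation}
Let $U\in\mathcal V$ minimize the energy $E=\|\nabla U\|^2_{L^2}$ under the constraint $\mathcal Q(U)=1$. Then $\int\nabla U:\nabla\varphi=E\,\mathcal Q(\varphi)$ on $\mathcal V$. By Lemma \ref{exchanger}(ii), $E\lesssim a^{-3}$, so $\int_{\mathcal M}|U|\lesssim a^{-1/2}$.

By uniqueness $U^x$ is odd in $x$, and thus $\int_{\mathcal M}U^x=0$. Since $e_s=\pm e_z+O(a)$ on $\mathcal M$, we have $\int_{\mathcal M}U^z=2+O(a^{1/2})$. Taking $\varphi=U$ in \eqref{v2} and using \eqref{traction},
$$E\,\mathcal Q(v_2)=4AV_0^z+O\big(a^{1/2}+a^{-1/2}R^{-1}\big)\gtrsim1/\Lambda .$$
Also $\mathcal Q(v_1)=0$ and $\mathcal Q(v_3)=O(q^{4/5})$. Hence $\mathcal Q(v)\gtrsim a^3/\Lambda$.

\vspace{0.2cm}

\noindent 3. By \eqref{v2}, \eqref{traction} and \eqref{trace}, $\|\nabla v_2\|_{L^2}\lesssim a$. The segments $z=0$, $1\le s\le R/2$ stay away from $\mathcal M$. Local estimates give $|\nabla(v_2+v_3)|\lesssim a/s$ on them, hence $|v_2+v_3|\lesssim a\log s$. By \eqref{axis}, $v^z>0$ for $s>1$ on these segments.
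\end{proof}

\begin{proposition}\label{C1}
Condition {\bf[C1]} holds for small $q$.
\end{proposition}

\begin{proof}
Let $r_i=r_-$. In \eqref{flux} we take $\chi$ of width $Cr_-$, which is possible by Lemma \ref{velocity}(ii). We take $\xi$ of bounded slope, equal to $0$ and to $1$ on intervals of fixed length centred at $\vartheta_i$ and $\vartheta_i+\pi$. The integrand is bounded, and it is supported in a set of area $O(r_-)$. So $F_i\lesssim r_-=o(q)$.

\medskip

Now let $r_i=r_+$. Taking $\varphi=\chi_iT$ in \eqref{balance}, the advective term vanishes and we get
\begin{equation}\label{dissipation}
P^{-1}\int\chi_i|\nabla T|^2=2F_i+O(q^2).
\end{equation}
We bound the left-hand side from below in two steps.

\vspace{0.2cm}

\noindent 1. Let $W$ be the set where $\psi$ lies strictly between its values on the two halves of the slit disc of $K_i$. These values differ by $Q$, and $|\psi-c_i|\lesssim r_+$ on $W$. Let $\Gamma_i=X_i+r_+a\Gamma$. We construct a function $\varsigma$ with values $\pm1$ which is odd under $S$, locally constant on $W\setminus(\Gamma_i\cup S\Gamma_i)$, and changes sign across $\Gamma_i$.

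Take the horizontal diameter of $B(X_i,\omega/2)$ and replace its part in the slit by $\Gamma_i$. This curve divides the disc in two. By Lemma \ref{through}, it meets $W$ only on $\Gamma_i$. We set $\varsigma=1$ on the side to which $V(X_i)$ points and $\varsigma=-1$ on the other. In $B(SX_i,\omega/2)$ we define $\varsigma$ by oddness. Outside the two discs of radius $\omega/4$ we set $\varsigma=\varsigma_i(\vartheta)$, where
\begin{equation}\label{sign}
\varsigma_i(\vartheta)=\operatorname{sign}\sin(\vartheta-\vartheta_i).
\end{equation}

To see that these definitions agree, we integrate the expansion of Lemma \ref{velocity}(ii) along rays. For $\omega/4\le|X-X_i|\le\omega/2$ this gives
$$\psi(X)-c_i=\tfrac1{19}\nabla\Phi(X_i)\cdot(X-X_i)+o(\omega).$$
So the points of $W$ in this annulus lie in directions within $o(1)$ of $\pm V(X_i)$. By \eqref{close} and \eqref{side}, both definitions give $\pm1$ there. The same formula, and the monotonicity of $\psi$ along transversals, show that $W$ does not meet $\{\vartheta=\vartheta_i\}$ outside $B(X_i,\omega/4)$. So $\varsigma$ has the required properties.

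\vspace{0.2cm}

\noindent 2. Let $0\le\chi_0\le1$ be a bump function with compact support in the interval which defines $W$, such that $\int\chi_0\ge Q/2$ and $|\chi_0'|\lesssim1/Q$. Put
$$b=r_+a\beta,\qquad\xi=\varsigma\,\min\{1,\dist(\cdot,\Gamma_i\cup S\Gamma_i)/b\},\qquad\zeta=\chi_0(\psi)\,\xi,\qquad H(T)=T-T^3/3 .$$
The function $H'(T)\zeta$ vanishes on the solids. Using it as a test function in the equation of $T$,
\begin{equation}\label{test}
\int H(T)\,v\cdot\nabla\zeta=P^{-1}\int\Big(H''(T)\,\zeta\,|\nabla T|^2+H'(T)\,\nabla T\cdot\nabla\zeta\Big).
\end{equation}
Let $Z$ be the $b$-neighbourhood of $\Gamma_i$. By Lemma \ref{exchanger}(i),
\begin{equation}\label{pores}
\|1-T\|_{L^2(Z)}\lesssim b\,\|\chi_i^{1/2}\nabla T\|_{L^2},\qquad\|v\|_{L^2(Z)}\lesssim b .
\end{equation}

On the left of \eqref{test}, $v\cdot\nabla\zeta=\chi_0(\psi)\,v\cdot\nabla\xi$ is supported in the closure of $Z\cup SZ$, and the two parts contribute equally. The divergence theorem in the slit gives $\int_Zv\cdot\nabla\zeta=2\int\chi_0\ge Q$. By \eqref{pores}, replacing $H(T)$ by $H(1)=\frac23$ on $Z$ costs $O(bP^{1/2})$. So the left-hand side is at least $\frac43Q-O(q^2)$.

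On the right we have $|\nabla\zeta|\lesssim|v|/Q+b^{-1}1_{Z\cup SZ}$ and $|H'(T)|\le2(1-T)$. By \eqref{pores} and symmetry, the right-hand side is at most
$$CP^{-1}\int\chi_i|\nabla T|^2+CP^{-1/2}/Q .$$
With \eqref{dissipation} we obtain $Q\lesssim F_i+q^2$. Since $Q/q\to\infty$ by Lemma \ref{through}, we conclude that $F_i>q$.
\end{proof}

\subsection{Checking condition [C2] related to the buoyancy}

We do not know how the temperature is distributed across a band. We show that only its heat flux matters. Let $Y_i(\vartheta)$ parametrize the curve $\{\psi=c_i+2C_1\omega\}$. With $\varsigma_i$ as in \eqref{sign}, define a measure $\nu_i$ on $\cC$, extended evenly in $x$, by
$$\int_\cC\varphi\,d\nu_i=\frac12\int_0^{2\pi}\varsigma_i(\vartheta)\,\frac{\varphi}{v\cdot\nabla\vartheta}(Y_i(\vartheta))\,d\vartheta .$$
Thus $\nu_i$ is $\pm\frac12$ times the travel time along the curve. By Lemma \ref{velocity}(iii), its growth constant is bounded.

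\begin{lemma}\label{line}
If $F_1=F_2=q$, then $\|G(T/q-\nu_1-\nu_2)\|_*=o(1)$.
\end{lemma}

\begin{proof}
We estimate $\|\chi_iT/q-\nu_i\|_{-1}$. Both terms are odd under $S$, so it suffices to test with odd $\varphi$ such that $\|\varphi\|_{W^{1,\infty}}\le1$. Put $\xi'(\vartheta)=0$ within $q^{1/2}$ of $\vartheta_i$ and $\vartheta_i+\pi$, and
$$\xi'(\vartheta)=\frac{\varphi}{v\cdot\nabla\vartheta}(Y_i(\vartheta))$$
for the other angles. Since $\xi'(\vartheta+\pi)=-\xi'(\vartheta)$, this function has a periodic primitive $\xi$. By \eqref{flux},
$$q^{-1}\int_\cC\chi_i\,T\,(v\cdot\nabla\vartheta)\,\xi'=\int_\cC\varphi\,d\nu_i+O(q^{1/2}).$$

The part of the band over the excluded angles has area $O(\omega q^{1/2})$. The rest has area $O(\omega)$, and on it $|\nabla v|\lesssim q^{-1/2}$, so that $|\varphi-(v\cdot\nabla\vartheta)\xi'|\lesssim\omega q^{-1/2}$. Hence
$$\|\chi_iT/q-\nu_i\|_{-1}\lesssim q^{1/2}+\omega q^{-1/2}+\omega^2q^{-3/2}\lesssim q^{3/10}.$$
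The growth constant of $\chi_iT/q$ is $O(\omega/q)=O(q^{-1/10})$. Lemma \ref{norm}(iii) with $s=q^{1/5}$ gives $\|G(\chi_iT/q-\nu_i)\|_*\lesssim\Lambda q^{1/10}$. We conclude with Lemma \ref{offband}.
\end{proof}

\begin{proposition}\label{C2}
If $\eta$ is small, then condition {\bf[C2]} holds for all small $q$.
\end{proposition}

\begin{proof}
Suppose not. Then, for each $\eta$ in a sequence tending to $0$, there are fixed points with $q\to0$ and $\|G(T/q-f_\eta)\|_*\ge\epsilon_0$. By Proposition \ref{C1} they satisfy $F_1=F_2=q$. We pass to subsequences without further mention.

\vspace{0.2cm}

\noindent 1. Fix $\eta$ and let $q\to0$. The numbers $t$ in \eqref{retract} converge to some $t_\eta$, and $\nu_1+\nu_2$ converges weakly to a measure $\nu^\eta$. By Lemmas \ref{line} and \ref{norm}(iii),
$$G(T/q)\to G\nu^\eta,\qquad\Phi\to\Phi_\eta=(1-t_\eta)Gf_\eta+t_\eta G\nu^\eta,$$
in the norm $\|\cdot\|_*$. In particular,
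\begin{equation}\label{contra}
\|G\nu^\eta-Gf_\eta\|_*\ge\epsilon_0 .
\end{equation}

The function $\Phi_\eta$ satisfies \eqref{close} and \eqref{side}. Both curves $Y_i$ converge uniformly to the closed curve $\{\Phi_\eta=\eta\}$ in $\cN$. Except at four angles, $v(Y_i(\vartheta))$ converges to the value of $\nabla^\perp\Phi_\eta$ on this curve. By dominated convergence, $\nu^\eta$ is the travel time along the curve multiplied by the limit of $\frac12(\varsigma_1+\varsigma_2)$.

The flow meets the centres in the cyclic order $X_2,X_1,SX_2,SX_1$. So this factor is $1$ on the rising arc from $X_1$ to $SX_2$, it is $-1$ on the image of that arc under $S$, and it is $0$ on the two arcs which run along the plates. By \eqref{side}, the rising arc is a graph $x=x_\eta(z)$ over $I$, with $0<x_\eta\le C\eta$ and slope at most $\frac1{10}$, where $C$ does not depend on $\eta$. On it
$$d\nu^\eta=dz\big/\partial_x\Phi_\eta(x_\eta(z),z).$$

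\noindent 2. Now let $\eta\to0$. The measures $\nu^\eta$ are supported in $\{z\in I\}$, and by \eqref{side} they have a common growth constant. So $t_\eta\to t\in[0,1]$, and $G\nu^\eta$ and $\Phi_\eta$ converge in $\|\cdot\|_*$. Let $\Phi_0$ be the limit of $\Phi_\eta$, and let $w=\partial_x\Phi_0(0,\cdot)$, which is positive on $I$. The rising arc and its mirror image both tend to $\{0\}\times I$. Hence $\nu^\eta$ converges weakly to $\mu_{2/w}$, and
$$\Phi_0-\psi_0=t\,G\big(\mu_{2/w}-\mu_{2/w_0}\big).$$
Testing this equation with $\Phi_0-\psi_0$,
$$\int_D|\nabla^2(\Phi_0-\psi_0)|^2=4t\int_I\Big(\frac1w-\frac1{w_0}\Big)(w-w_0)\,dz\le0 .$$
Thus $\Phi_0=\psi_0$ and $w=w_0$. But then both $G\nu^\eta$ and $Gf_\eta$ tend to $\psi_0$, which contradicts \eqref{contra}.
\end{proof}

\section{Steady solutions in a three-dimensional layer}\label{threeD}

We fix $\eta$ and $q$ such that {\bf[C1]} and {\bf[C2]} hold. In the plane the exchangers are detached from the plates. In space we can attach them by thin threads, which the limit problem does not see because curves have zero capacity; compare \cite{RT}. Functions are regarded as periodic on $\TT^2\times(0,1)$ and are extended to the solids as before. The two symmetries act trivially on $y$.

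\subsection{Attaching the exchangers to the plates}

The planar geometry depends on $\lambda=(x_1,x_2,r_1,r_2)$, which ranges in a compact box. Let $D_\lambda$ be the planar fluid domain, and fix one value $\lambda_0$. Translating and dilating small discs around the exchangers, we obtain diffeomorphisms $\Xi_\lambda$ which map $D_{\lambda_0}$ onto $D_\lambda$. They depend smoothly on $\lambda$, commute with the symmetries, and are the identity near the plates and on $\{\frac34\delta\le z\le1-\frac34\delta\}$. We let them act trivially on $y$.

\begin{lemma}\label{threads}
There are symmetric $\delta$-layers $\Omega_j\subset\{(x,z)\in D\}$, with period $2L$ in $x$ and $1/j$ in $y$, such that:

\vspace{0.2cm}

\noindent (i) The volume of $\Omega_j\cap\{(x,z)\notin D_{\lambda_0}\}$ tends to $0$ as $j\to\infty$.

\vspace{0.2cm}

\noindent (ii) Every planar solenoidal field in $H^1_0(D_{\lambda_0})$ is the $H^1$ limit of solenoidal fields in $H^1_0(\Omega_j)$. Likewise, every function in $H^1_0(D_{\lambda_0})$ is the $H^1$ limit of functions in $H^1_0(\Omega_j)$.
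\end{lemma}

\begin{proof}
Each component of a hot exchanger is convex and defines a cylinder in the direction $y$. From each period of these cylinders we remove a slice of thickness $j^{-2}$. We join each of the resulting convex bodies to the lower plate by a smooth arc in $\{z<\frac34\delta\}$. The arcs are pairwise disjoint and meet the solids only at their ends. We do this periodically and symmetrically in $x$.

The lower solid will be a thin smooth regular neighbourhood of the union of the bodies, the arcs and the region below the plate. This union collapses onto that region, so the boundary of the solid is a torus. The upper solid is its image under $S$. Then (i) holds.

For (ii), take a dense sequence of smooth compactly supported solenoidal fields in $D_{\lambda_0}$, and let $\varphi$ be one of the first $j$. In a thin tube around an arc, the Poincar\'e homotopy formula in the normal directions gives $\varphi=\operatorname{curl}A$. The field $A$ is smooth and vanishes on the arc. It also vanishes near the ends of the tube, because $\varphi$ does. Let $\chi$ be a logarithmic cutoff which equals $1$ within distance $s^2$ of the arc and $0$ beyond distance $s$. Then
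$$\|\operatorname{curl}(\chi A)\|_{H^1}^2\le C/|\log s|.$$
Subtracting these fields for all the arcs, with $s$ small, we obtain a solenoidal field within $1/j$ of $\varphi$ which vanishes near the bodies, the arcs and the plates. Scalar functions are simply multiplied by $1-\chi$. Finally we choose the regular neighbourhoods so thin that they miss the supports of these finitely many approximations.
\end{proof}

\subsection{Planar fixed points vs three-dimensional solutions}

Let $0\le\kappa\le1/j$. A \emph{spatial state} is a triple $(f,r_1,r_2)$ with $r_i\in[r_-,r_+]$, where $f$ is a force with the periods and symmetries of $\Omega_j$, $|f|\le1/q$, and the average $\bar f$ of $f$ in $y$ belongs to $\cB$. The planar state $(\bar f,r_1,r_2)$ determines $\lambda$. In the $\delta$-layer $\Xi_\lambda\Omega_j$ we solve
$$\kappa\,v\cdot\nabla v-\Delta v+\nabla p=fe_z,\qquad\dive v=0,\qquad P\,v\cdot\nabla T=\Delta T,$$
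with the boundary conditions of \eqref{RB}.

The Poincar\'e and Sobolev inequalities of $\TT^2\times(0,1)$ apply to $v$, and $\|\nabla v\|_{L^2}\le1/q$. So for large $j$ the Navier--Stokes problem has small data and a unique weak solution \cite{Ga}. Hence $v$ and $T$ inherit the periods and the symmetries. Moreover \eqref{Tbound} holds, so they are bounded in $H^1$ independently of $j$.

We define $\cF_{j,\kappa}$ as we defined $\cF$, with two changes: the number $t$ in \eqref{retract} is computed from $\bar T$, and \eqref{output} is averaged in $y$. Pulling back by $\Xi_\lambda$, with the Piola transform for the velocity, shows that $\cF_{j,\kappa}$ is continuous in $L^2\times\R^2$. It is compact by the $H^1$ bound for $T$. The spatial states form a closed convex set, so $\cF_{j,\kappa}$ has a fixed point by Schauder's theorem.

\begin{proposition}\label{spatial}
If $j$ is large, then for all $\kappa\in[0,1/j]$ every fixed point of $\cF_{j,\kappa}$ satisfies
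$$t=1\qquad\hbox{and}\qquad-\int_{\TT^2\times(0,1)}J\cdot\nabla T_b\ge4q .$$
\end{proposition}

\begin{proof}
Consider any sequence of fixed points with $j\to\infty$ and $\kappa_j\le1/j$. Along a subsequence, $\lambda_j$ and $t_j$ converge, and $v_j$ and $T_j$ converge weakly in $H^1$ and strongly in $L^4$. The limits $v$ and $T$ do not depend on $y$, since the period tends to $0$. By \eqref{retract}, $f_j$ converges in $L^2$ to a planar force $f\in\cB$.

By Lemma \ref{threads}(i), $v=0$ and $T=\pm1$ on the limiting solids. The test functions of Lemma \ref{threads}(ii), transported by $\Xi_{\lambda_j}$, converge strongly in $H^1$. They show that $(v^x,v^z)$ and $T$ solve \eqref{linear}. The heat outputs converge, and $G\bar T_j\to GT$ in $\|\cdot\|_*$ by Lemma \ref{norm}(i). So the limit is a fixed point of $\cF$. The inequality in {\bf[C2]} is strict, hence $t_j=1$ for large $j$.

In one period $2L$ of the planar solution there are four hot exchangers. By {\bf[C1]}, each has output $q$. The output of the lower plate is nonnegative, by the maximum principle. The total flux through a horizontal line in the middle of $D$ is thus at least $4q$. Therefore
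$$-\int_{\TT^2\times(0,1)}J\cdot\nabla T_b\ge\frac{2\cdot4q}{2L}\ge8q$$
for the limit. This integral converges along the subsequence. So no sequence of fixed points can violate the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Extend $u$ by zero and put $w=u\cdot e_z$. Since $|T|\le1$,
$$\pi^2\|w\|_{L^2}^2\le\|\nabla u\|_{L^2}^2=\tfrac12\Ra\int Tw\le\tfrac12\Ra\,\|w\|_{L^2}.$$
Integrating the definition of $\Nus$ over $\delta<z<1-\delta$ gives
$$\Nus\le2(1-2\delta)\Nus\le\|w\|_{L^2}+2\le2+\Ra/(2\pi^2).$$

\noindent (ii) Choose $M\ge48\ell$ with $2/(M+1)<\varepsilon$, and then $\eta$ as in Proposition \ref{C2}. Define $q$ by $\Ra=2q^{-M-1}$. For large $\Ra$, conditions {\bf[C1]} and {\bf[C2]} hold. Choose $j$ as in Proposition \ref{spatial}, and put $\Pra_0=jP$.

If $\Pra\ge\Pra_0$, then $\kappa=P/\Pra\le1/j$. A fixed point of $\cF_{j,\kappa}$ has $t=1$, that is, $f=T/q$. Hence $(v,T)$ solves \eqref{scaled}, and $(Pv,T)$ solves \eqref{RB} in the $\delta$-layer $\Xi_\lambda\Omega_j$. It is smooth by elliptic regularity. Finally, for large $\Ra$,
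$$\Nus=-\frac P4\int_{\TT^2\times(0,1)}J\cdot\nabla T_b\ge Pq=(\Ra/2)^{\frac{M-1}{M+1}}\ge\Ra^{1-\varepsilon}.$$
\end{proof}

\end{document}
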